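\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\cE{{\mathcal E}}
\def\cU{{\mathcal U}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Conformal Rigidity and Square Roots \\ of Gram Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is conformally rigid if no redistribution of edge weights raises its second Laplacian eigenvalue or lowers its largest one. Gouveia, Steinerberger and Thomas characterized this property for vertex-transitive graphs and deduced an eigenvector criterion for Cayley graphs on abelian groups. Niu later used subdifferentials and representation theory to show that one real eigenvector is always enough for a vertex-transitive graph. We give a short, self-contained proof of these results in two steps. The point of a convex set nearest to the origin supplies either better weights or an edge-isometric embedding. One column of the square root of the averaged Gram matrix of that embedding is then the required eigenvector.
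\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction.}
This paper gives an elementary proof of the eigenvector criterion for the conformal rigidity of Cayley graphs and, more generally, of vertex-transitive graphs. Throughout, $G=(V,E)$ is a finite, simple, connected graph with $n\geq 2$ vertices. Nonnegative weights $w\in\RR^E$ determine a Laplacian $L(w)$, the symmetric matrix with quadratic form
$$ \langle f, L(w) f\rangle=\sum_{ij\in E} w_{ij}\,(f(i)-f(j))^2, \qquad f\in\RR^V. $$
Its eigenvalues are $0=\lambda_1(w)\leq\lambda_2(w)\leq\dots\leq\lambda_n(w)$. We omit $w$ when it is the all-ones vector $\one$, and we write $\cE_\lambda$ for the real eigenspace of $L$ with eigenvalue $\lambda$. Let $\cU$ be the set of unit vectors in $\RR^V$ orthogonal to the constants. The Rayleigh--Ritz formulas read
\begin{equation}\label{eq:RR}
\lambda_2(w)=\min_{f\in\cU}\langle f,L(w)f\rangle, \qquad
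\lambda_n(w)=\max_{f\in\cU}\langle f,L(w)f\rangle,
\end{equation}
and the extremizers are exactly the corresponding eigenvectors in $\cU$.

\subsection{Conformal Rigidity.}
Call $w$ \textbf{admissible} if $w\geq 0$ and $\sum_{ij\in E}w_{ij}=|E|$. Following \cite{ST,GST}, $G$ is \textbf{lower conformally rigid} if $\lambda_2(w)\leq\lambda_2$ for every admissible $w$, and \textbf{upper conformally rigid} if $\lambda_n(w)\geq\lambda_n$ for every admissible $w$. It is \textbf{conformally rigid} if both hold.

\subsection{Known Results.}
Steinerberger and Thomas \cite[Proposition 4.3]{ST} showed that conformal rigidity amounts to the existence of spectral embeddings with all edges of equal length. This rests on semidefinite programming duality and adapts work of Sun--Boyd--Xiao--Diaconis \cite{SBXD} and G\"oring--Helmberg--Wappler \cite{GHW}. They also proved that a Cayley graph $\Cay(\Gamma,S)$ is conformally rigid if each of $\lambda_2,\lambda_n$ has a real eigenvector $\varphi$ for which
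\begin{equation}\label{eq:criterion}
\sum_{g\in\Gamma}\varphi(g)\overline{\varphi(gs)} \quad\text{is a real number that does not depend on } s\in S,
\end{equation}
and they asked about the converse.

Starting from the embedding criterion, Gouveia, Steinerberger and Thomas characterized conformal rigidity of vertex-transitive graphs by the position of a convex set \cite[Theorem 4.8, Corollary 4.9]{GST}. By computing this set with characters, they obtained their necessary and sufficient Cayley criterion \cite[Theorem 5.4]{GST}: \emph{for abelian $\Gamma$, lower (upper) conformal rigidity is equivalent to \eqref{eq:criterion} for some complex eigenvector of $\lambda_2$ (of $\lambda_n$).} They asked whether a single real eigenvector certifies every conformally rigid vertex-transitive graph, and confirmed this for two edge orbits with the Barvinok--Pataki rank bound \cite[Question 1, Theorem 6.3]{GST}.

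Niu \cite{Niu} answered the question affirmatively. That proof derives the embedding criterion from the subdifferentials of $-\lambda_2(w)$ and $\lambda_n(w)$, reduces to edge orbits, and then applies representation theory. Niu also treats some graphs that are not vertex-transitive and develops exact certification methods, which we do not discuss.

\subsection{Main Results.}
We prove the Cayley criterion of \cite{GST} (Theorem~\ref{thm:cayley}) and the vertex-transitive characterization behind it (Theorem~\ref{thm:vt}, Corollary~\ref{cor:vt}). Both come out in Niu's stronger form, with a real eigenvector and an arbitrary group. The statements are therefore known, and our contribution is the proof.

In \S 2 we prove the embedding criterion by choosing the shortest vector in a convex set. This takes the place of semidefinite duality and of subdifferentials. In \S 3 we merge any list of eigenvectors into one by taking a matrix square root. This takes the place of the characters, the rank bound and the representation theory, and it gives a formula for the certificate. In \S 4 we specialize to Cayley graphs. The only outside facts needed for the criteria are the spectral theorem and the compactness of the convex hull of a compact subset of $\RR^E$.

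Both devices are classical. The first is the usual nearest-point proof of a theorem of the alternative of Gordan's type \cite{Gordan}; that a separating hyperplane should point toward better weights is discussed for Cayley graphs in \cite[\S 5.3]{GST}. The second is a finite version of Godement's theorem that a continuous, square-integrable positive definite function on a group is a convolution square, see \cite{Godement} and \cite[Theorem 13.8.6]{Dixmier}. We prove what we need of each.

\section{Spectral Embeddings}

Fix an eigenvalue $\lambda>0$ of $L$, so that $\cE_\lambda$ is orthogonal to the constants.

\begin{definition}
Nonzero vectors $f_1,\dots,f_m\in\cE_\lambda$, $m\geq1$, define an \textbf{embedding on $\cE_\lambda$}, which places the vertex $i$ at $(f_1(i),\dots,f_m(i))\in\RR^m$. It is \textbf{edge-isometric} if the squared length $\sum_k (f_k(i)-f_k(j))^2$ is the same for all $ij\in E$.
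\end{definition}

The squared lengths add up to $\lambda\sum_k\|f_k\|^2$, so the common length is automatically positive, as is required in \cite{GST}.

\begin{proposition}[Steinerberger--Thomas]\label{prop:embedding}
$G$ is lower (upper) conformally rigid exactly when it has an edge-isometric embedding on $\cE_{\lambda_2}$ (on $\cE_{\lambda_n}$).
\end{proposition}

\begin{proof}
Let $(\lambda,\varepsilon)=(\lambda_2,1)$ in the lower case and $(\lambda,\varepsilon)=(\lambda_n,-1)$ in the upper case; `rigid' refers to the case at hand. For $f\in\cU$ define $r(f)\in\RR^E$ by
$$ r(f)_{ij}=\varepsilon\left((f(i)-f(j))^2-\frac{\lambda}{|E|}\right). $$
For admissible $w$ we have $\langle w,r(f)\rangle=\varepsilon\,(\langle f,L(w)f\rangle-\lambda)$. Hence \eqref{eq:RR} says:
\begin{itemize}
\item[(A)] $G$ is rigid if and only if no admissible $w$ has $\langle w,r(f)\rangle>0$ for all $f\in\cU$;
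\item[(B)] $\langle\one,r(f)\rangle\geq0$ for all $f\in\cU$, with equality if and only if $f\in\cE_\lambda$.
\end{itemize}

Suppose $G$ is rigid, and let $d$ be the shortest vector in the compact convex set $K=\conv r(\cU)$. For $x\in K$, the function $\|d+t(x-d)\|^2$ on $[0,1]$ is smallest at $t=0$, so $\langle d,x\rangle\geq\|d\|^2$. Take $\delta>0$ so small that $w=\one+\delta d$ has positive entries. By (B),
$$ \langle w,r(f)\rangle\geq\delta\|d\|^2 \qquad\text{for all } f\in\cU. $$
A positive multiple of $w$ is admissible, so (A) forces $d=0$. Thus
\begin{equation}\label{eq:zero}
\sum_k a_k\, r(f_k)=0 \qquad\text{for some } f_k\in\cU \text{ and } a_k>0 \text{ with } \sum_k a_k=1.
\end{equation}
Pairing \eqref{eq:zero} with $\one$ and using (B) shows that every $f_k$ lies in $\cE_\lambda$. Read entry by entry, \eqref{eq:zero} says that the vectors $\sqrt{a_k}f_k$ form an edge-isometric embedding.

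Conversely, scale an edge-isometric embedding on $\cE_\lambda$ so that it consists of vectors $\sqrt{a_k}f_k$ with $f_k\in\cU\cap\cE_\lambda$, $a_k>0$ and $\sum_k a_k=1$. Then $\sum_k a_k r(f_k)$ is a constant vector whose entries sum to zero by (B). So \eqref{eq:zero} holds, and no $w$ can have a positive inner product with every $r(f_k)$. By (A), $G$ is rigid.
\end{proof}

\section{Symmetrized Embeddings}

In this section $\Psi$ is a subgroup of $\Aut(G)$ that is transitive on $V$, and $\lambda>0$ is any eigenvalue of $L$. If $f\in\cE_\lambda$ and $\sigma\in\Psi$, then $f\circ\sigma\in\cE_\lambda$. For $f\neq0$, the vectors $f\circ\sigma$ form the \textbf{symmetrized embedding} of $f$.

\begin{definition}
For $f\in\RR^V$ let $X(f)=\sum_{\sigma\in\Psi}(f\circ\sigma)(f\circ\sigma)^\top$, that is,
$$ X(f)_{ij}=\sum_{\sigma\in\Psi}f(\sigma i)f(\sigma j). $$
Let $f_\Psi=(X(f)_{ij})_{ij\in E}$ and $C(\Psi,\lambda)=\conv\{f_\Psi : f\in\cE_\lambda,\ \|f\|=1\}$.
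\end{definition}

The matrix $X(f)$ is the Gram matrix of the symmetrized embedding. It is positive semidefinite, and $X(f)_{\sigma i,\sigma j}=X(f)_{ij}$ for $\sigma\in\Psi$. In particular $f_\Psi$ is constant on edge orbits, and keeping one entry per orbit gives the vector and the set used in \cite{GST}. By transitivity, $\sigma i$ visits every vertex $\kappa=|\Psi|/n$ times as $\sigma$ runs through $\Psi$. Therefore $X(f)_{ii}=\kappa\|f\|^2$, and for every edge $ij$,
\begin{equation}\label{eq:length}
\sum_{\sigma\in\Psi}(f(\sigma i)-f(\sigma j))^2=2\kappa\|f\|^2-2(f_\Psi)_{ij}.
\end{equation}

The key fact is that a sum of such Gram matrices is again one of them.

\begin{lemma}\label{lem:root}
For any $f_1,\dots,f_m\in\cE_\lambda$ there is $\varphi\in\cE_\lambda$ with $X(\varphi)=\sum_k X(f_k)$. In particular, $\varphi_\Psi=\sum_k (f_k)_\Psi$ and $\|\varphi\|^2=\sum_k\|f_k\|^2$.
\end{lemma}

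\begin{proof}
The matrix $Y=\sum_k X(f_k)$ is positive semidefinite, has its columns in $\cE_\lambda$, and commutes with the permutation matrices of $\Psi$. Its square root $R=Y^{1/2}$ shares these properties, because $R=q(Y)$ for a polynomial $q$ that agrees with $\sqrt{t}$ at $0$ and at the eigenvalues of $Y$. Fix a vertex $o$ and set
$$ \varphi(i)=\kappa^{-1/2}R_{i,o}. $$
Then $\varphi\in\cE_\lambda$, and since $R_{\sigma i,o}=R_{i,\sigma^{-1}o}$,
\begin{equation}\label{eq:root}
X(\varphi)_{ij}=\frac1\kappa\sum_{\sigma\in\Psi}R_{i,\sigma^{-1}o}\,R_{j,\sigma^{-1}o}
=\sum_{v\in V}R_{iv}R_{jv}=Y_{ij}.
\end{equation}
The last two claims compare the entries on edges and on the diagonal.
\end{proof}

\begin{theorem}\label{thm:vt}
Let $\Psi\leq\Aut(G)$ be transitive on $V$ and let $\lambda>0$ be an eigenvalue of $L$. The following are equivalent.
\begin{enumerate}
\item $G$ has an edge-isometric embedding on $\cE_\lambda$.
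\item $C(\Psi,\lambda)$ contains a constant vector.
\item There is a nonzero $\varphi\in\cE_\lambda$ such that $\varphi_\Psi$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $f_1,\dots,f_m$ be the embedding, scaled so that $\sum_k\|f_k\|^2=1$, and let $c$ be its edge length. Sum \eqref{eq:length} over $f=f_1,\dots,f_m$. Automorphisms map edges to edges, so the left side becomes $|\Psi|c^2$. Hence $\sum_k(f_k)_\Psi$ is constant. It lies in $C(\Psi,\lambda)$ because $f\mapsto f_\Psi$ is homogeneous of degree two.

$(2)\Rightarrow(3)$. By the same homogeneity, every point of $C(\Psi,\lambda)$ has the form $\sum_k(f_k)_\Psi$ with $f_k\in\cE_\lambda$ and $\sum_k\|f_k\|^2=1$. By Lemma~\ref{lem:root} it equals $\varphi_\Psi$ for a unit vector $\varphi\in\cE_\lambda$.

$(3)\Rightarrow(1)$. By \eqref{eq:length}, the symmetrized embedding of $\varphi$ is edge-isometric.
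\end{proof}

The equivalence of (1) and (2) is \cite[Theorem 4.8]{GST}. The equivalence of (1) and (3) is \cite[Theorem 6.3]{GST} without its restriction to two edge orbits. Combining the theorem with Proposition~\ref{prop:embedding} gives \cite[Corollary 4.9]{GST} together with Niu's strengthening.

\begin{corollary}\label{cor:vt}
Let $\Psi\leq\Aut(G)$ be transitive on $V$. Lower (upper) conformal rigidity of $G$ is equivalent to each of the conditions of Theorem~\ref{thm:vt} for $\lambda=\lambda_2$ (for $\lambda=\lambda_n$).
\end{corollary}

\begin{example}
The complement of the Shrikhande graph is vertex-transitive and strongly regular with parameters $(16,9,4,6)$, and it has $\lambda_2=8$. Let $A$ be its adjacency matrix and $J$ the all-ones matrix. From $A^2=3I-2A+6J$ one finds that $R=12I+4A-3J$ satisfies $LR=8R$ and $R^2=16R$. A column $\varphi$ of $R$ takes the value $9$ at one vertex, $1$ at its neighbors and $-3$ elsewhere. The computation \eqref{eq:root} gives $X(\varphi)=\kappa R^2=|\Psi|R$, so $\varphi_\Psi=|\Psi|\one$. This integer vector certifies lower conformal rigidity; compare \cite[Example 4.6]{GST}. \qed
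\end{example}

\section{Cayley Graphs}

\subsection{The Criterion.}
Let $\Gamma$ be a finite group and let $S=S^{-1}$ be a generating set that does not contain the identity. The graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$ and edges $\{h,hs\}$ with $h\in\Gamma$ and $s\in S$. Left multiplication makes $\Gamma$ a transitive group of automorphisms. For real $\varphi$, the entry of $\varphi_\Gamma$ at the edge $\{h,hs\}$ is
$$ \sum_{g\in\Gamma}\varphi(gh)\varphi(ghs)=\sum_{g\in\Gamma}\varphi(g)\varphi(gs). $$
We may therefore index $\varphi_\Gamma$ by $S$. For complex $\varphi$ we put
$$ \varphi_\Gamma=\Big(\sum_{g\in\Gamma}\varphi(g)\overline{\varphi(gs)}\Big)_{s\in S}. $$

\begin{theorem}[Cayley Criterion]\label{thm:cayley}
For any finite group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Cay(\Gamma,S)$ is lower conformally rigid.
\item Some real eigenvector of $\lambda_2$ satisfies \eqref{eq:criterion}.
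\item Some complex eigenvector of $\lambda_2$ satisfies \eqref{eq:criterion}.
\end{enumerate}
The same is true for upper conformal rigidity and $\lambda_n$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:vt} with $\Psi=\Gamma$ gives $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. If $\varphi$ is a complex unit eigenvector of an eigenvalue $\lambda>0$, then its real and imaginary parts $f_1,f_2$ lie in $\cE_\lambda$ and have $\|f_1\|^2+\|f_2\|^2=1$. Thus
\begin{equation}\label{eq:real}
\re\varphi_\Gamma=(f_1)_\Gamma+(f_2)_\Gamma\in C(\Gamma,\lambda).
\end{equation}
Under (3) this vector is constant, and Corollary~\ref{cor:vt} gives (1).
\end{proof}

For abelian $\Gamma$, the equivalence of (1) and (3) is \cite[Theorem 5.4]{GST}.

\subsection{Abelian Groups.}
Characters played no part in the criterion. They are still useful for checking it, since they show that $C(\Gamma,\lambda)$ is a polytope when $\Gamma$ is abelian. For completeness we recover this description, which is \cite[Theorem 5.3]{GST}, using the character computation from that paper. Let $\Lambda$ be the set of characters $\chi$ of $\Gamma$ with $\sum_{s\in S}(1-\chi(s))=\lambda$.

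\begin{corollary}
If $\Gamma$ is abelian and $\lambda>0$ is an eigenvalue of $L$, then
\begin{align*}
C(\Gamma,\lambda)&=\RR^S\cap\{\varphi_\Gamma:\varphi\in\CC\cE_\lambda,\ \|\varphi\|=1\}\\
&=\RR^S\cap\conv\big\{(\overline{\chi(s)})_{s\in S}:\chi\in\Lambda\big\}.
\end{align*}
\end{corollary}

\begin{proof}
In the first equality, $\subseteq$ follows from Lemma~\ref{lem:root} and $\supseteq$ from \eqref{eq:real}. For the second, the vectors $\chi/\sqrt n$ with $\chi\in\Lambda$ are an orthonormal basis of $\CC\cE_\lambda$. If $\varphi$ has coordinates $c_\chi$ in this basis, then $g\mapsto\varphi(gs)$ has coordinates $c_\chi\chi(s)$. So the entry of $\varphi_\Gamma$ at $s$ is $\sum_\chi|c_\chi|^2\overline{\chi(s)}$. As $\varphi$ ranges over unit vectors, $(|c_\chi|^2)_{\chi\in\Lambda}$ ranges over all probability vectors.
\end{proof}

\end{document}
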